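\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\lam}{\lambda}
\newcommand{\te}{\widetilde{e}}
\newcommand{\tf}{\widetilde{f}}
\newcommand{\ovM}{\overline{M}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\ch}{\mathrm{ch}\,}
\newcommand{\oint}{\mathcal{O}_{int}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\begin{document}

\begin{center}
{\Large\textbf{Crystal Bases for the Unitarizable Representations}}\\[3mm]
{\Large\textbf{of Quantum Superalgebras}}
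\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $\g$ be a simple Lie algebra or a basic classical Lie superalgebra, with an
arbitrary system of simple roots, and let $V(\lam)$ be the irreducible
$U_q(\g)$-module with real highest weight $\lam$. We prove that $V(\lam)$ has a
polarizable crystal base if and only if the irreducible $\g$-module with highest
weight $\lam$ is unitarizable. The weight need not be integral or typical, and the
even simple roots need not act integrably.

We also attach Kashiwara operators to all positive roots. With these operators the
crystal has no fake highest weight vectors, and we obtain a Littlewood-Richardson
rule for the tensor product of two modules that are unitarizable for the same real
form.
\end{abstract}

{\it keywords:} Crystal bases; Quantum superalgebras; Unitary highest weight
modules; Weyl groupoid; Tensor products

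\section{Introduction}

Kashiwara's crystal bases \cite{Kas} turn the integrable representations of a
quantized Kac-Moody algebra into combinatorial objects. For Lie superalgebras, a
basic problem is to find the representations for which such a base exists at all.

In the absence of isotropic simple roots the theory is due to Musson and Zou
\cite{MZ} and to Jeong \cite{J}. Benkart, Kang and Kashiwara \cite{BKK} allowed
isotropic roots. They introduced a category $\oint$ and the notion of a polarizable
crystal base, and they constructed such bases for the polynomial representations of
$\mathfrak{gl}(m|n)$. They also met a new obstacle. Their crystals contain
\emph{fake} highest weight vectors, which are killed by every $\te_i$ but do not
correspond to irreducible summands.

Later work turned to infinite dimensional modules. Zou \cite{Z} treated
$D(2,1;\alpha)$. Suzuki \cite{Su} treated $D(N,1)$ and $B(N,1)$, decomposed the
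tensor products of typical modules by means of Nakashima's rule, and asked which
representations admit a crystal base. The widest families known are those of Kwon
\cite{Kw1,Kw2}, who used super duality and tableaux to construct crystal bases of
the oscillator modules of $\mathfrak{osp}(m|2n)$. Jang, Kwon and Uruno
\cite{JKU1,JKU2} extended this to parabolic Verma modules and to the negative half.
Crystal bases of some $q$-oscillator modules that are not integrable appear in
\cite{KO}. Each of these constructions uses an explicit model of one family of
modules.

\bigskip

This paper contains two results, valid for all simple Lie algebras and all basic
classical Lie superalgebras. The first answers Suzuki's question for polarizable
crystal bases:
\begin{quote}
\emph{the irreducible $U_q(\g)$-module with highest weight $\lam$ has a polarizable
crystal base if and only if the irreducible $\g$-module with highest weight $\lam$
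is unitarizable} (Theorem \ref{main}).
\end{quote}
The simple roots, the real form and the real weight $\lam$ are arbitrary. Hence
every module in the classifications of unitary highest weight representations
\cite{EHW,Jak,GV} has a crystal base. This includes the continuous series and the
isolated points for all Hermitian Lie algebras, $E_6$ and $E_7$ among them, and the
unitary representations of $\mathfrak{su}(p,q|m)$, $F(4)$ and $G(3)$. Many of these
modules lie outside $\oint$. For compact real forms of Lie algebras the argument is
a proof of Kashiwara's theorem in finite type without the grand loop.

The second result is a Littlewood-Richardson rule for all these modules, typical or
not (Theorem \ref{LR}). The usual crystal graph is not enough for this, since even
the graph of an irreducible module can be disconnected (Example \ref{ex1}). We
therefore put on the same crystal a pair of Kashiwara operators for each positive
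root. The enlarged graph is connected and has no fake highest weight vectors. The
irreducible summands of a tensor product are counted by the pairs that pass one rank
one test for each positive root.

Following Lusztig's description of the canonical basis \cite[14.2, 19.3]{Lus}, we
define the crystal as the set of integral vectors of norm one at $q=0$. The whole
difficulty is to show that these vectors span. We reflect the simple system step by
step with Heckenberger's Lusztig isomorphisms \cite{H}. Each step multiplies the
polarization by a rank one Casimir operator, and the product of all these operators
is the Casimir operator of $\g$. Along a suitable sequence of reflections the
polarization changes monotonically, with a single turn. A fake highest weight vector
would keep its length throughout, and a quantum form of Parthasarathy's inequality
\cite{P} rules this out. For Lie algebras, the use of reflections on crystals goes
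back to Saito \cite{Sai}. The twist in Section 8 is that of Khoroshkin and Tolstoy
\cite{KT}, and it induces a rank one version of the crystal commutor of \cite{HK}.

We do not give tableau models for the new crystals. Crystal bases that are not
required to be orthonormal for a polarization, such as those of \cite{MZ} and those
of general Kac modules \cite{Kw0}, are outside the scope of our criterion.

\bigskip

Section 2 defines $U_q(\g)$, and Section 3 introduces polarizations and crystal
bases. Section 4 collects the known facts on Lusztig isomorphisms, which are applied
to polarized modules in Section 5. The crystal bases are constructed in Section 6.
In Section 7 we compare $q=0$ with $q=1$ and prove the criterion. Section 8 gives
the tensor product rule and two examples.

\section{Definition of {\boldmath$U_q(\g)$}}

Let $\g$ be the split real form of a simple Lie algebra or of one of
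\[
\mathfrak{gl}(m|n),\quad \mathfrak{osp}(m|2n)\quad(m,n\ge1),\quad
D(2,1;\alpha)\quad(\alpha\in\R\setminus\{0,-1\}),\quad F(4),\quad G(3).
\]
Let $\h$ be a split Cartan subalgebra. A nondegenerate invariant form on $\g$
induces a form $(\cdot,\cdot)$ on $\h^*$. We denote by $R$ the set of roots $\beta$
such that $\beta/2$ is not a root, by $Q$ the root lattice and by $p:Q\to\Z/2\Z$ the
parity. A root is \emph{isotropic} if $(\beta,\beta)=0$; it is then odd. Otherwise
$r_\beta$ denotes the reflection in $\beta$.

Let $\Pi=\{\alpha_i\}_{i\in I}$ be any simple system, with positive roots
$R^+\subset R$. For $j\ne i$ put
$m_{ij}=-2(\alpha_i,\alpha_j)/(\alpha_i,\alpha_i)$ if $\alpha_i$ is not isotropic.
If $\alpha_i$ is isotropic, put $m_{ij}=0$ or $1$ according as
$(\alpha_i,\alpha_j)$ is zero or not. The \emph{reflection} of $\Pi$ at $\alpha_i$
is the simple system
\[
\alpha_i'=-\alpha_i,\qquad \alpha_j'=\alpha_j+m_{ij}\alpha_i\quad(j\ne i).
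\]
Its positive roots are obtained from $R^+$ by replacing $\alpha_i$ by $-\alpha_i$.

A \emph{chain} is an ordering $\beta_1,\dots,\beta_N$ of $R^+$ for which there are
simple systems $\Pi=\Pi_0,\Pi_1,\dots,\Pi_N=-\Pi$ such that $\beta_k\in\Pi_{k-1}$
and $\Pi_k$ is the reflection of $\Pi_{k-1}$ at $\beta_k$. A simple system other
than $-\Pi$ meets $R^+$, so every partial chain can be completed.

Choose $\rho$ with $2(\rho,\alpha_i)=(\alpha_i,\alpha_i)$ and put
$C_\lam(\mu)=(\lam+2\rho,\lam)-(\mu+2\rho,\mu)$. Then
\begin{equation}\label{C}
C_\lam(\lam)=0,\qquad C_\lam(\mu-\alpha_i)=C_\lam(\mu)+2(\alpha_i,\mu).
\end{equation}

Since the weights are real, we allow real powers of $q$. Let $\K$ be the field of
series $\sum_{r\in\R}a_rq^r$, $a_r\in\Q$, with finitely many terms below any given
exponent. It is ordered by the sign of the lowest coefficient, so $0<q<1$. For
$x\neq0$, let $|x|$ be the lowest power of $q$ in $x$. Let $A$ and $\m$ consist of
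the series with nonnegative and with positive exponents, and $\K_\Z$ of those with
integer coefficients. By a \emph{unit} we mean an invertible element of $\K_\Z$,
that is, one with lowest coefficient $\pm1$. We put
\[
\chi(\beta,\gamma)=(-1)^{p(\beta)p(\gamma)}q^{(\beta,\gamma)},\qquad
(n)_\xi=1+\xi+\dots+\xi^{n-1},\qquad (n)_\xi!=(1)_\xi\cdots(n)_\xi .
\]

\begin{defn}
$U=U_q(\g)$ is the $\K$-algebra generated by $E_i,F_i$ ($i\in I$) and a copy
$\{K_\beta\}$ of the group $Q$, with the relations
\begin{gather*}
K_\beta E_iK_\beta^{-1}=\chi(\beta,\alpha_i)E_i,\qquad
K_\beta F_iK_\beta^{-1}=\chi(\beta,\alpha_i)^{-1}F_i,\\
E_iF_j-F_jE_i=\delta_{ij}(K_i-K_i^{-1}),\qquad\text{where }K_i=K_{\alpha_i},
\end{gather*}
and the relations of the Nichols algebra of $\chi$ among the $E_i$ and among the
$F_i$. The comultiplication is given by $\Delta(K_\beta)=K_\beta\otimes K_\beta$ and
\[
\Delta(E_i)=E_i\otimes1+K_i\otimes E_i,\qquad
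\Delta(F_i)=F_i\otimes K_i^{-1}+1\otimes F_i .
\]
\end{defn}

This is the algebra $U(\chi)$ of \cite{H,HY} with $L_i=K_i^{-1}$. It has an
anti-involution $\tau$ that interchanges $E_i$ and $F_i$ and fixes $K_\beta$. For
$J\subset\Pi$, let $U_J$ be the subalgebra generated by the $K_\beta$ and by the
$E_j,F_j$ with $\alpha_j\in J$.

All our modules $M=\bigoplus_{\mu\in\h^*}M_\mu$ have finite dimensional weight
spaces. They carry a parity operator $\sigma$, equal to $\pm1$ on each weight space,
and $K_\beta$ acts as $\sigma^{p(\beta)}t_\beta$, where $t_\beta=q^{(\beta,\mu)}$ on
$M_\mu$. We do not distinguish a module from its parity shift. The operators
\begin{equation}\label{ef}
e_i=E_it_{\alpha_i}^{-1},\qquad
f_i=(q-q^{-1})^{-1}t_{\alpha_i}F_i\,\sigma^{p(\alpha_i)}
\end{equation}
have the supercommutators
$[e_i,f_j]=\delta_{ij}(t_{\alpha_i}-t_{\alpha_i}^{-1})/(q-q^{-1})$. Up to scalars
they are the generators of \cite{BKK,Su}, with the same comultiplication.

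We denote by $V(\lam)$ the irreducible $U$-module, and by $V_1(\lam)$ the
irreducible $\g$-module, with highest weight $\lam\in\h^*$.

\section{Polarizations and Crystal Base}

A \emph{signature} is a family of signs $s=(s_i)_{i\in I}$. Normalize the Chevalley
generators of $\g$ so that $[e_i,f_i]$ acts on the weight $\mu$ by $(\alpha_i,\mu)$.
Up to a scalar, $V_1(\lam)$ has a unique symmetric form for which the weight spaces
are orthogonal and $e_i$ is adjoint to $s_if_i$. We call $V_1(\lam)$
\emph{unitarizable of signature $s$} if this form is definite. The signature
specifies a real form with a compact Cartan subalgebra, and these modules are its
unitary highest weight representations.

\begin{defn}
A \emph{polarization} of signature $s$ on a $U$-module $M$ is a symmetric bilinear
form $G$ for which the weight spaces are orthogonal and
\begin{equation}\label{pol}
E_i^*=c_iF_iK_i,\qquad F_i^*=c_i^{-1}K_i^{-1}E_i ,
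\end{equation}
where $^*$ denotes the adjoint and $c_i$ is a unit of sign $-s_i$. It is
\emph{positive} if $G(x,x)>0$ for $x\ne0$.
\end{defn}

For given $c_i$, the module $V(\lam)$ has a unique polarization with $G(v,v)=1$,
where $v$ is the highest weight vector. Another choice of the $c_i$ with the same
signs multiplies $G$ by a positive unit on each weight space. If the weights of a
module with a positive polarization are bounded above, the module is an orthogonal
sum of irreducible highest weight modules. The same holds over $U_J$.

Fix $i$ and drop it from the notation. Put $d=(\alpha,\alpha)$ and
$\xi=\chi(\alpha,\alpha)$. Let $u\in\ker E$ have weight $\mu$, and put
$a=(\alpha,\mu)$. We call the span of $u,Fu,F^2u,\dots$ a \emph{string}. We have
\begin{equation}\label{EF}
EF^nu=(n)_\xi(1-\xi^{n-1}q^{-2a})\,KF^{n-1}u .
\end{equation}
Hence $G(F^nu,F^nu)=\nu_n\,G(F^{n-1}u,F^{n-1}u)$, where
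\[
\nu_n=c^{-1}(n)_\xi(1-\xi^{n-1}q^{-2a}).
\]
We call $\alpha$ \emph{compact} if it is even and $sd>0$, and \emph{noncompact}
otherwise. In the rest of this section we assume that $M_{\mu+n\alpha}=0$ for
$n\gg0$, for every $\mu$.

\begin{lem}\label{string}
Let $G$ be positive. Then $M=\bigoplus_nF^n\ker E$, and $M$ is an orthogonal sum of
strings. They have the following properties.
\begin{description}
\item[(1)] If $\alpha$ is compact, then $2a/d\in\Z_{\ge0}$ and the string has
dimension $2a/d+1$.
\item[(2)] If $\alpha$ is noncompact, then $sa\ge0$. The string has dimension $1$
if $a=0$. If $a\ne0$, then either $d=0$ and it has dimension $2$, or $sd<0$ and it
is infinite.
\item[(3)] If $n\ge1$ and $F^nu\ne0$, then $\nu_n$ is a unit and
$s(2a-(n-1)d)>0$.
\end{description}
\end{lem}

\begin{proof}
The subspace $\ker E$ is the orthogonal complement of $FM$, which gives the
decomposition. If $F^{n-1}u\ne0$, then $\nu_n\ge0$, and $\nu_n=0$ exactly when
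$F^nu=0$. For even $\alpha$, the sign of $\nu_n$ is that of $s(2a-(n-1)d)$. For odd
$\alpha$, the signs of $\nu_1$ and $\nu_2$ are those of $sa$ and $-sd$, and no
$\nu_n$ vanishes if $sa>0>sd$. This gives (1), (2) and the inequality in (3). In all
cases a nonzero $\nu_n$ is a product of $c^{-1}$ and of factors $(1\pm q^r)^{\pm1}$
with $r\ne0$, so it is a unit.
\end{proof}

We define the \emph{Kashiwara operators} by
\[
\tf\,F^{n-1}u=|\nu_n|^{-1/2}F^nu,\qquad \te\,F^nu=|\nu_n|^{1/2}F^{n-1}u
\qquad(n\ge1,\ F^nu\ne0).
\]
The operator $\te$ kills $u$, and $\tf$ kills the last vector of a finite string.
For positive $G$ put
\[
L(G)=\{x\in M\,;\,G(x,x)\in A\},\qquad \ovM=L(G)/\m L(G).
\]
An orthogonal basis shows that $L(G)$ is free over $A$, and that $\ovM_\mu$ is a
positive definite $\Q$-space of dimension $\dim M_\mu$. The Kashiwara operators
preserve $L(G)$. On $\ovM$ they are adjoint to each other and do not increase norms,
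and the kernel of $\te$ is the image of $L(G)\cap\ker E$.

\begin{defn}[cf.\ \cite{BKK}]\label{crystal}
A \emph{polarizable crystal base} of signature $s$ of $M$ is a pair $(L,B)$ for
which there is a polarization $G$ of signature $s$ such that
\begin{description}
\item[(L)] $L$ is a free graded $A$-submodule spanning $M$, and $G(L,L)\subset A$;
\item[(B1)] $B=B'\cup(-B')$, where $B'$ is an orthonormal basis of $L/\m L$
consisting of weight vectors;
\item[(B2)] $\te_iB\subset B\cup\{0\}$ and $\tf_iB\subset B\cup\{0\}$ for all $i$;
\item[(B3)] for $b,b'\in B$, we have $\tf_ib=b'$ if and only if $\te_ib'=b$.
\end{description}
\end{defn}

Conditions (L) and (B1) force $G$ to be positive and $L=L(G)$, so (B2) and (B3) make
sense. For modules in $\oint$ this is the definition of \cite{BKK}, up to extension
of scalars, with $s_i$ the sign of their $\ell_i$. Indeed their Kashiwara operators
also move along the strings isometrically at $q=0$, so they agree with ours on
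$\ovM$ up to signs.

An \emph{integral form} of $(M,G)$ is a graded $\K_\Z$-submodule $M_\Z$ that is
stable under all $E_i,F_i$ and satisfies $G(M_\Z,M_\Z)\subset\K_\Z$. For $V(\lam)$
we always take the $\K_\Z$-span of the vectors $F_{i_1}\cdots F_{i_r}v$. Given
$M_\Z$ and a positive $G$, we put
\[
B(G)=\{x \bmod \m L(G)\,;\,x\in M_\Z\text{ is a weight vector},\ G(x,x)\in1+\m\}.
\]

\begin{lem}\label{integral}
The projections onto the subspaces $F^n\ker E$ preserve $M_\Z$. If $B(G)$ spans
$\ovM$, then it satisfies {\rm(B1)}. In any case it satisfies {\rm(B2)} and
{\rm(B3)} for $\te,\tf$.
\end{lem}

\begin{proof}
Let $x=\sum_{n\le r}F^nu_n\in M_\Z$ be a weight vector, with $u_n\in\ker E$ and
$F^ru_r\ne0$. By (\ref{EF}) and Lemma \ref{string}(3), $E^rx$ is a unit multiple of
$u_r$. So $u_r\in M_\Z$, and the first assertion follows by induction on $r$. Hence
$\te$ and $\tf$ preserve $M_\Z$.

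The classes of elements of $M_\Z\cap L(G)$ have integer inner products. So two
elements of $B(G)$ are orthogonal or equal up to sign. Also, for $b\in B(G)$ the
squared norms of $\te b$ and $\tf b$ are $0$ or $1$. Finally, if $\tf b=b'\in B(G)$,
then $\te b'$ has inner product $1$ with $b$, so $\te b'=b$. The converse is
symmetric.
\end{proof}

\section{Results on Lusztig isomorphisms}

We keep $i$ fixed. For $j\ne i$, put $m=m_{ij}$, $\eta=\chi(\alpha_i,\alpha_j)$ and
\[
X_0^\pm=E_j,\qquad X_{r+1}^\pm=EX_r^\pm-(\xi^r\eta)^{\pm1}X_r^\pm E,\qquad
g_r=(r)_\xi(1-\xi^{r-1}\eta^2).
\]
Then $g_1,\dots,g_m$ are units and $g_0=g_{m+1}=0$. The Serre relations say that
$X_{m+1}^\pm=0$, and that $E^2=F^2=0$ if $\alpha$ is isotropic. Induction gives the
following formulas, in which the brackets are ordinary commutators:
\begin{gather}
[F,X_r^+]=g_rK^{-1}X_{r-1}^+,\qquad [F,X_r^-]=g_rK^{-1}X_{r-1}^-K^2,\label{FX}\\
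\Delta(X_m^+)=X_m^+\otimes1+\sum_{r=0}^m\frac{g_m\cdots g_{m-r+1}}{(r)_\xi!}H_r,
\qquad H_r=E^rK^{m-r}K_j\otimes X^+_{m-r}.\label{DX}
\end{gather}

For every simple system, the $-m_{ij}$ are the Cartan integers of the bicharacter
$\chi$. So the root system of $\chi$ is $R$, and the chains correspond to the
reduced words of the longest element of its Weyl groupoid.

\begin{prop}[Heckenberger {\cite[Section 6]{H}}]\label{Heck}\leavevmode
\begin{description}
\item[(1)] For suitable units $u_j=\pm q^{r_j}(g_1\cdots g_m)^{-1}$, the elements
\[
E_i'=FK,\quad F_i'=K^{-1}E,\quad E_j'=X_m^+,\quad F_j'=u_j\,\tau(X_m^-)
\quad(j\ne i)
\]
and the $K_\beta$ generate $U$, and they satisfy the defining relations of $U_q(\g)$
for the reflection of $\Pi$ at $\alpha_i$.
\item[(2)] Iterate {\rm(1)} along a chain, and let $E_{\beta_k},F_{\beta_k}$ be the
generators attached to $\beta_k\in\Pi_{k-1}$. Then $E_{\beta_k}$ is a polynomial in
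the $E_i$. In particular it is a nonzero multiple of $E_i$ if $\beta_k=\alpha_i$.
\item[(3)] The generators attached to $-\alpha_i\in\Pi_N$ are $a_iF_iK_i$ and
$a_i^{-1}K_i^{-1}E_i$, for some $a_i\in\K^\times$.
\end{description}
\end{prop}

The proposition holds for $U_J$ as well. It also holds over $\R$, with $q$ replaced
by a number $q_0\in(0,1)$. In all these cases the PBW theorem
\cite[Section 4]{HY} shows that Verma modules have the classical characters.

Suppose that $\alpha_i$ is isotropic. If $(\lam,\alpha_i)=0$, then $v\in V(\lam)$ is
killed by all the $E_j'$. Otherwise $F_iv$ is nonzero and is killed by all the
$E_j'$. Thus $V(\lam)$ remains a highest weight module after a reflection at an
isotropic root, with highest weight $\lam$ or $\lam-\alpha_i$. The same rule holds
for $q=q_0$ and for $\g$.

\section{Reflections of Polarized Modules}

Let $M$ be a module with $M=\bigoplus_nF^n\ker E$, and let $G$ be a polarization,
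not necessarily positive. The summands are orthogonal. Define the rank one Casimir
operator $\Omega$ and a form $G'$ by
\[
\Omega F^nu=q^{-n(2a-(n-1)d)}F^nu,\qquad G'(x,y)=G(\Omega x,y).
\]
The operator $\Omega$ is self-adjoint, and
\begin{equation}\label{Om}
\Omega F=FK^{-2}\Omega,\qquad \Omega E=K^2E\Omega .
\end{equation}

\begin{prop}\label{reflect}
$G'$ is a polarization with respect to the generators $E_j',F_j'$. Its constants
$c_j'$ do not depend on $M$, and their signs depend only on the signature of $G$.
\end{prop}

\begin{proof}
The $G'$-adjoint of an operator $X$ is $(\Omega X\Omega^{-1})^*$. For $X=E_i'=FK$,
(\ref{Om}) and (\ref{pol}) give $c^{-1}K^{-2}E=c^{-1}\xi^{-1}F_i'K^{-1}$, as
required. For $j\ne i$ we claim that
\begin{equation}\label{conj}
\Omega X_m^+=X_m^-\Omega .
\end{equation}
This suffices. Indeed, by (\ref{pol}) and the symmetry of $\chi$, the adjoint
$(X_m^-)^*$ is $\pm q^rc_i^mc_j\,\tau(X_m^-)K_{\alpha_j'}$ for some $r$, which is a
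unit multiple of $F_j'K_{\alpha_j'}$.

We first show that $X_r^+w\equiv X_r^-\Omega w$ modulo $FM$, for all $r$ and all
$w\in F^n\ker E$. For $n=0$ both sides equal $E^rE_jw$. By (\ref{FX}) and
(\ref{Om}),
\[
X_r^+Fw\equiv-g_rK^{-1}X^+_{r-1}w,\qquad
X_r^-\Omega Fw=X_r^-FK^{-2}\Omega w\equiv-g_rK^{-1}X^-_{r-1}\Omega w ,
\]
so the congruence follows by induction on $n$. Since $\Omega-1$ has its image in
$FM$, so does $Y=\Omega X_m^+-X_m^-\Omega$.

Put $\zeta=\xi^m\eta$. The Serre relations $EX_m^\pm=\zeta^{\pm1}X_m^\pm E$ and
(\ref{Om}) give $EY=\zeta K^{-2}YE$. By induction on $n$, it follows that
$YF^n\ker E\subset\ker E\cap FM=0$. This proves (\ref{conj}).
\end{proof}

We call $(M,G')$, with the new generators, the \emph{reflection} of $(M,G)$. Suppose
that $G$ is positive. Then so is $G'$, and by Lemma \ref{string}(3),
\begin{equation}\label{mono}
s\,\bigl(G'(x,x)-G(x,x)\bigr)\ge0,\quad\text{with equality if and only if }Ex=0 .
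\end{equation}
The operator $\iota=\Omega^{-1/2}$ is an isometry from $(M,G)$ to $(M,G')$. By Lemma
\ref{integral} and Proposition \ref{Heck}(1), an integral form of $(M,G)$ is stable
under $\iota^{\pm1}$ and is an integral form of $(M,G')$. Hence
\begin{equation}\label{BB}
\iota\,B(G)=B(G').
\end{equation}

Now let the weights of $M$ be bounded above, and fix a chain. Reflecting at
$\beta_1,\beta_2,\dots$ in turn, we get operators $\Omega_k,\iota_k$ and positive
forms $G=G_0,G_1,\dots,G_N$. Let $s(\beta_k)$ be the sign of the simple root
$\beta_k$ for $G_{k-1}$. It depends only on the chain and on the signature of $G$.
We transport the Kashiwara operators of $(M,G_{k-1})$ for $\beta_k$ to $(M,G)$ by
the isometry $\iota_{k-1}\cdots\iota_1$, and denote the results by $\te_{[k]}$ and
$\tf_{[k]}$. By (\ref{BB}) and Lemma \ref{integral}, they satisfy (B2) and (B3) on
$B(G)$.

\begin{prop}\label{casimir}
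If $V(\lam)$ has a positive polarization $G_0$, then $G_N=q^{-C_\lam(\mu)}G_0$ on
$V(\lam)_\mu$. The same holds for $U_J$ and a chain of its positive roots.
\end{prop}

\begin{proof}
By Propositions \ref{Heck}(3) and \ref{reflect}, there are constants $h_i$,
independent of the module, such that
\[
G_N(F_iK_ix,y)=h_i\,G_N(x,K_i^{-2}E_iy),\qquad
G_0(F_iK_ix,y)=c_i^{-1}G_0(x,E_iy).
\]
The two forms agree on $v$. If $h_i=c_i^{-1}$ for all $i$, the assertion follows
from (\ref{C}) by induction on $\lam-\mu$.

To compute $h_i$, we use an auxiliary highest weight $\lam$ such that
$2(\lam,\beta)\notin\sum_{j,l}\Z(\alpha_j,\alpha_l)$ for every root $\beta$. For
each $\beta_k$, the coefficient in (\ref{EF}) is then nonzero for all $n\geq1$, or
for $n=1$ if $\beta_k$ is isotropic. So
$V(\lam)=\bigoplus_nF_{\beta_k}^n\ker E_{\beta_k}$, and the forms $G_k$ are defined,
although they need not be positive. If $\beta_k\ne\alpha_i$, then
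$E_{\beta_k}F_iv=0$ for reasons of weight, so $\Omega_k$ fixes $F_iv$. If
$\beta_k=\alpha_i$, then $\Omega_k$ multiplies $F_iv$ by $q^{-2(\lam,\alpha_i)}$.
Taking $x=v$ and $y=F_iv$ above, we get $h_i=c_i^{-1}$.
\end{proof}

\section{Crystal Bases for Positive Modules}

\begin{defn}
A simple system with a signature is \emph{adapted} if there are a sign $\epsilon$, a
set $J$ of compact simple roots and a chain such that $\beta_1,\dots,\beta_l$ are
the positive roots spanned by $J$, and
\[
s(\beta_k)=-\epsilon\quad(k\le l),\qquad s(\beta_k)=\epsilon\quad(k>l).
\]
For an adapted system we always use such a chain.
\end{defn}

The element $z$ in the next proof is familiar from the classical theory of invariant
cones; see \cite{NS}.

\begin{prop}\label{adapted}
Suppose that $V(\lam)$ has a positive polarization and $\dim V(\lam)>1$. Then
finitely many reflections at isotropic simple roots lead to an adapted system.
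\end{prop}

\begin{proof}
Let $P$ be the set of weights. Every $\beta\in R^+$ occurs in a chain, so Lemma
\ref{string} applies to it. If $(\beta,P)\ne0$, then $F_\beta\ne0$ and
$\beta\in P-P$. Hence $(\gamma,P)\ne0$ for every root $\gamma$ not orthogonal to
$\beta$. Some $(\alpha_i,\lam)$ is nonzero and the root system is connected, so
$(\beta,P)\ne0$ for all roots $\beta$. Therefore each $\beta\in R^+$ satisfies
exactly one of the following.
\begin{description}
\item[(C)] $\beta$ is even, $r_\beta P=P$ and $s(\beta)(\beta,\beta)>0$.
\item[(N)] $s(\beta)(\beta,\mu)\ge0$ for all $\mu\in P$. If $\beta$ is not
isotropic, then $s(\beta)(\beta,\beta)<0$ and $P$ contains a ray
$\mu-\Z_{\ge0}\beta$.
\end{description}
In particular the type and the sign of $\beta$ are determined by $P$. We call
$\pm\beta$ compact in case (C) and noncompact in case (N).

For each noncompact root choose a weight not orthogonal to it. Let $z$ be the sum of
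the images of these weights under the finite group generated by the $r_\beta$ with
$\beta$ compact. All these images lie in $P$. So $z$ is orthogonal to the compact
roots, and $s(\beta)(z,\beta)>0$ for noncompact $\beta\in R^+$.

We claim that the non-isotropic noncompact roots in $R^+$ all have the same sign.
Otherwise two of them satisfy $(\beta,\beta)<0<(\gamma,\gamma)$. The lists of roots
show that $(\beta,\gamma)=0$ and that some isotropic root $\theta$ is orthogonal to
neither. Replacing $\theta$ by $r_\beta\theta$ if necessary, we may assume
$(\beta,\theta)(\gamma,\theta)<0$. Since $P$ contains rays in the directions
$-\beta$ and $-\gamma$, the function $(\theta,\cdot)$ takes both signs on $P$. This
contradicts (N) for $\pm\theta$.

Let $\epsilon$ be this common sign, or any sign if there are no such roots. Put
\[
R_*^+=\{\beta\in R\,;\,\epsilon(z,\beta)>0\}\cup\{\beta\in R^+\,;\,(z,\beta)=0\}.
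\]
This is the set of roots on which a generic linear form is positive, and
$R^+\setminus R_*^+$ consists of isotropic roots. Reflect at simple roots outside
$R_*^+$ as long as there are any. We reach a simple system with positive roots
$R_*^+$, for which $V(\lam)$ is still a highest weight module.

The set $P$ has not changed, so every noncompact root in $R_*^+$ has sign
$\epsilon$. The compact roots are the roots orthogonal to $z$. So they are spanned
by simple roots and form the root system of a semisimple Lie algebra, and the form
is definite on each of its components. Let $J$ be the set of compact simple roots
with $\epsilon(\alpha,\alpha)<0$. The positive roots of sign $-\epsilon$ are exactly
those spanned by $J$, and a chain for $J$ can be completed to a chain for $\g$.
\end{proof}

The next proposition is the key step.

\begin{prop}\label{nofake}
Let the simple system be adapted, and let $M=V(\lam)$ have a positive polarization.
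Let $\mu\ne\lam$.
\begin{description}
\item[(1)] If $M_\mu$ contains a $U_J$-highest weight vector, then
$C_\lam(\mu)\ne0$.
\item[(2)] No nonzero $y\in\ovM_\mu$ is killed by all the $\te_{[k]}$.
\end{description}
\end{prop}

\begin{proof}
Define operators $D,D'$ on $M_\mu$ by
\[
G_l(x,x')=G_0(Dx,x'),\qquad G_N(x,x')=G_l(D'x,x').
\]
Apply Proposition \ref{casimir} to the irreducible $U_J$-summands of $M$. It shows
that $D$ is diagonalizable, that its eigenvalues are powers of $q$, and that it
fixes the $U_J$-highest weight vectors. Applied to $M$, the same proposition gives
\begin{equation}\label{DD}
D'=q^{-C_\lam(\mu)}D^{-1}.
\end{equation}
By (\ref{mono}), the sequence $G_k(x,x)$ is monotone for $0\le k\le l$ and again for
$l\le k\le N$. If $Dx=D'x=x$, it is therefore constant, and $E_{\beta_k}x=0$ for all
$k$. By Proposition \ref{Heck}(2), $x$ is then killed by all the $E_i$, so $x=0$.
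With (\ref{DD}) this gives
\begin{equation}\label{gap}
x\ne0\text{ and }Dx=x\quad\Longrightarrow\quad C_\lam(\mu)\ne0,
\end{equation}
and (1) follows.

Suppose that $y\ne0$ is killed by all the $\te_{[k]}$. Put
$y_k=\iota_k\cdots\iota_1y\in L(G_k)/\m L(G_k)$. The class $y_{k-1}$ has a
representative in $\ker E_{\beta_k}$. This vector is fixed by $\iota_k$, so it also
represents $y_k$.

We show that $y_0$ and $y_l$ have a common representative fixed by $D$. Assume first
that $\beta_1,\dots,\beta_l$ have sign $+$. Then
$\m L(G_k)\subset\m L(G_{k-1})$ for $k\le l$ by (\ref{mono}), so every
representative of $y_k$ represents $y_{k-1}$. Hence a representative $w$ of $y_l$
represents $y_0$. Decompose $w$ into eigenvectors of $D$; the eigenvalues are
$\ge1$. Each component lies in $L(G_l)$, so those with eigenvalue $>1$ lie in
$\m L(G_0)$. Thus the component $x$ with eigenvalue $1$ represents $y_0$. Since
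$\iota_l\cdots\iota_1$ is an isometry,
\[
G_l(x,x)=G_0(x,x)\equiv G_l(w,w)\pmod{\m}.
\]
So the other components lie in $\m L(G_l)$, and $x$ also represents $y_l$. For the
sign $-$, interchange the roles of $G_0$ and $G_l$.

In the same way, $y_l$ and $y_N$ have a common representative $x'$ fixed by $D'$.
Both $x$ and $x'$ represent $y_l\ne0$, so they are not orthogonal for $G_l$. They
are eigenvectors of the self-adjoint operator $D$, with eigenvalues $1$ and
$q^{-C_\lam(\mu)}$. Hence $C_\lam(\mu)=0$, which contradicts (\ref{gap}).
\end{proof}

\begin{thm}\label{exist}
If $V(\lam)$ has a positive polarization $G$, then $(L(G),B(G))$ is a polarizable
crystal base. If the simple system is adapted, every element of $B(G)$ is obtained,
up to sign, from the class of $v$ by applying operators $\tf_{[k]}$.
\end{thm}

\begin{proof}
Put $M=V(\lam)$; we may assume $\dim M>1$. By Lemma \ref{integral} it suffices to
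show that $B(G)$ spans $\ovM$. By (\ref{BB}) this property is invariant under
reflections. A reflection at an isotropic root replaces the highest weight vector
$v$ by $v$ or by $\tf_iv$, so the highest weight space is still spanned by an
element of $B(G)$. By Proposition \ref{adapted} we may therefore assume that the
system is adapted.

The operator $\tf_{[k]}$ is adjoint to $\te_{[k]}$. So Proposition \ref{nofake}(2)
gives
\[
\ovM_\mu=\sum_{k=1}^N\tf_{[k]}\,\ovM_{\mu+\beta_k}\qquad(\mu\ne\lam).
\]
The $\tf_{[k]}$ preserve $B(G)\cup\{0\}$, and both assertions follow by induction on
$\lam-\mu$.
\end{proof}

We write $B(\lam)=B(G)/\{\pm1\}$. By (\ref{BB}), this set does not change under
reflections of the simple system.

\section{Unitarizable representations}

We now pass from $q=0$ to $q=1$. For a real number $0<q_0<1$, let $V_{q_0}(\lam)$ be
the irreducible highest weight module of the algebra with $q=q_0$.

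Consider the monomials in the $f_i$ of (\ref{ef}) that carry $v$ to the weight
$\mu$. Let $S_\mu(q)$ be their Gram matrix for the form with $e_i^*=s_if_i$ and
$(v,v)=1$. Its entries are polynomials in expressions $(q^r-q^{-r})/(q-q^{-1})$, so
they are analytic on $(0,\infty)$. The rank of $S_\mu(q_0)$ is
$\dim V_{q_0}(\lam)_\mu$ for $0<q_0\le1$, and the rank over $\K$ is
$\dim V(\lam)_\mu$. In particular
\begin{equation}\label{semi}
\dim V_{q_0}(\lam)_\mu\le\dim V(\lam)_\mu .
\end{equation}
On each weight space, a polarization of signature $s$ with $G(v,v)=1$ is a positive
multiple of this form. So it is positive if and only if each $S_\mu(q_0)$ is
positive semidefinite for all small $q_0$.

We say that $V(\lam)$, or $V_1(\lam)$, has a \emph{gap} if the following holds after
some reflections at isotropic roots, with $\lam_*$ the new highest weight. There is
a set $J$ of even simple roots for which the module is integrable, and
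$C_{\lam_*}(\mu)\ne0$ for every weight $\mu\ne\lam_*$ of a $J$-highest weight
vector. This is a property of the character, since modules integrable for $J$ are
completely reducible and obey Weyl's character formula.

\begin{lem}\label{const}
If $V(\lam)$ has a gap, then $\ch V_{q_0}(\lam)=\ch V(\lam)$ for $0<q_0\le1$.
\end{lem}

\begin{proof}
Reflections at isotropic roots change the highest weight in the same way for all
values of $q$, so we may assume that none is needed. Let $\mathcal D^{-1}$ be the
character of the Verma module with highest weight $0$; it does not depend on $q$.
The Casimir operator shows that $\mathcal D\,\ch V_{q_0}(\lam)$ and
$\mathcal D\,\ch V(\lam)$ involve only weights $\mu$ with $C_\lam(\mu)=0$. (The
quantum Casimir operator is built as in \cite[6.1]{Lus} from the canonical elements
of \cite[Section 3]{AY}.)

Suppose that the characters differ, and let $\mu$ be a maximal weight at which they
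do. Then $\mu\ne\lam$ and $C_\lam(\mu)=0$. By (\ref{semi}), $V_{q_0}(\lam)$ is
integrable for $J$. The two characters agree above $\mu$, and the multiplicity of
$\mu$ is larger in $V(\lam)$. Hence $V(\lam)$ has a $J$-highest weight vector of
weight $\mu$, contrary to the assumption.
\end{proof}

\begin{thm}[Main Theorem]\label{main}
For any simple system, any signature $s$ and any $\lam\in\h^*$, the following
conditions are equivalent.
\begin{description}
\item[(a)] The $\g$-module $V_1(\lam)$ is unitarizable of signature $s$.
\item[(b)] $V(\lam)$ has a positive polarization of signature $s$.
\item[(c)] $V(\lam)$ has a polarizable crystal base of signature $s$.
\end{description}
When they hold, $\ch V_1(\lam)=\sum_{b\in B(\lam)}e^{\wt(b)}$.
\end{thm}

\begin{proof}
Theorem \ref{exist} and the remark after Definition \ref{crystal} show that (b) and
(c) are equivalent. We may assume that $\lam$ is not orthogonal to all roots, since
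otherwise both modules have dimension $1$.

It suffices to show that each of (a) and (b) implies that $V(\lam)$ has a gap.
Indeed, by Lemma \ref{const} each $S_\mu(q_0)$ then has constant rank on $(0,1]$. So
it is positive semidefinite for small $q_0$ if and only if it is so for $q_0=1$. The
same lemma gives the character formula.

If (b) holds, the gap is given by Propositions \ref{adapted} and \ref{nofake}(1).

Assume (a). For each positive root $\beta$ of $\g$, choose root vectors such that
$[e_\beta,f_\beta]$ acts by $(\beta,\cdot)$ and $e_\beta^*=s(\beta)f_\beta$, with
$s(\beta)=\pm1$. Lemma \ref{string}(1),(2) holds for them, with $\nu_n$ replaced by
$sn(a-(n-1)d/2)$ for even $\beta$, and by $\nu_{2k+1}=s(a-kd)$, $\nu_{2k}=-skd$ for
odd $\beta$. So (C) and (N) hold, and the proof of Proposition \ref{adapted} applies
to $V_1(\lam)$. After reflections at isotropic roots, all positive roots not spanned
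by $J$ have the same sign $\epsilon$. This includes the roots $2\beta$ with $\beta$
odd, which have the sign of $\beta$ by (N). For a $J$-highest weight vector $x$ of
weight $\mu\ne\lam_*$, the Casimir element gives Parthasarathy's inequality
\[
\epsilon\,C_{\lam_*}(\mu)\,(x,x)=2\sum_{\beta>0}(e_\beta x,e_\beta x)>0 .
\]
Thus $V_1(\lam)$ has a gap.

Finally, $V_1(\lam)$ has a formal deformation to a highest weight module of the
quantized algebra with the same character. This is \cite{EK} for Lie algebras and
\cite[Theorem 1.2]{Ge} for Lie superalgebras; we regard $\mathfrak{gl}(m|n)$ as a
Levi subalgebra of some $\mathfrak{sl}(m'|n)$ with $m'\ne n$. So the rank of
$S_\mu(q)$ is at most $\dim V_1(\lam)_\mu$. By (\ref{semi}) we get
$\ch V(\lam)=\ch V_1(\lam)$, and $V(\lam)$ has a gap.
\end{proof}

\section{Tensor Products of unitarizable representations}

Let $(M_1,G^1)$ and $(M_2,G^2)$ be modules with positive polarizations that have the
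same constants $c_i$. We assume that they are irreducible highest weight modules, or
arise from such modules by reflections along a common partial chain, and that the
simple root $\alpha$ considered below is the next root of that chain. Put
$B_1=B(G^1)$ and $B_2=B(G^2)$.

The form $G=G^1\otimes G^2$ is a positive polarization of $M=M_1\otimes M_2$, and
the tensor product of the integral forms is an integral form. The elements
$b_1\otimes b_2$ form an orthonormal basis of $\ovM$ up to signs, so
$B(G)=B_1\otimes B_2$. From now on we ignore the signs of crystal elements. As
usual, $\varepsilon(b)$ and $\varphi(b)$ are the numbers of times that $\te$ and
$\tf$ can be applied to $b$. The latter may be infinite.

\begin{prop}\label{rule}
Let $\alpha$ have sign $+$. Then $\tf(b_1\otimes b_2)$ equals $\tf b_1\otimes b_2$
if
\[
\varphi(b_1)>\varepsilon(b_2)\quad(\alpha\text{ compact}),\qquad
(\alpha,\wt(b_1))\ne0\quad(\alpha\text{ noncompact}),
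\]
and it equals $b_1\otimes\tf b_2$ otherwise. In both cases $\te(b_1\otimes b_2)=0$
if and only if $\varepsilon(b_1)=0$ and $\varepsilon(b_2)\le\varphi(b_1)$. For the
sign $-$, the same holds with the two factors interchanged.
\end{prop}

\begin{proof}
For compact $\alpha$ this is Kashiwara's rule for $U_q(\mathfrak{sl}_2)$
\cite[Theorem 1]{Kas}. Let $\alpha$ be noncompact. By (\ref{EF}), $E^*E$ acts on
$F^nu\ne0$, $n\ge1$, by
\[
-c\,(n)_{\xi^{-1}}(1-\xi^{1-n}q^{2a}).
\]
This lies in $-c(1+\m)$, since $a>0\ge d$, and $n=1$ if $d=0$. So $|c|^{-1/2}E^*$
preserves the lattices and induces $\tf$, up to signs, on $M_1$, $M_2$ and $M$. We
have $\Delta(E^*)=E^*\otimes1+K\otimes E^*$. On a string of $M_1$ with $a>0$ the
eigenvalues of $K$ lie in $\m$. On a string with $a=0$ we have $E^*=0$ and
$K=\pm1$. This proves the rule, and the criterion for $\te$ follows from it.

For the sign $-$, use the generators $K^{-1}E$, $-FK$, $K^{-1}$. They satisfy the
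rank one relations for the form $-(\cdot,\cdot)$, with the sign $+$ and the opposite
comultiplication.
\end{proof}

Let $\Delta'$ be the comultiplication defined by the generators $E_j',F_j'$. Put
\[
Z=F_i'\otimes E_i'=K^{-1}E\otimes FK,\qquad
\Theta=\sum_{n\ge0}\frac{(-1)^n}{(n)_\xi!}Z^n ,
\]
where the sum stops at $n=1$ if $\alpha$ is isotropic.

\begin{lem}\label{twist}
$\Theta$ is an isometric isomorphism from the reflection of $M_1\otimes M_2$ onto
the tensor product of the reflections of $M_1$ and $M_2$.
\end{lem}

\begin{proof}
We show that $\Theta\Delta(X)=\Delta'(X)\Theta$ for all $X$. This is clear for
$K_\beta$. We have
\begin{align*}
\Delta(E_i')&=E_i'\otimes1+K\otimes E_i',&
\Delta'(E_i')&=E_i'\otimes1+K^{-1}\otimes E_i',\\
\Delta(F_i')&=F_i'\otimes K^{-1}+1\otimes F_i',&
\Delta'(F_i')&=F_i'\otimes K+1\otimes F_i'.
\end{align*}
Comparing terms of the same degree, we find that both identities reduce to the
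recursion $(n)_\xi\theta_n=-\theta_{n-1}$ for the coefficients $\theta_n$ of
$\Theta$.

Next take $X=E_j'=X_m^+$, so that $\Delta'(X)=X\otimes1+H_0$. The element $Z$
commutes with $X\otimes1$, and (\ref{FX}) gives
\[
ZH_r-\xi^{-r}H_rZ=\xi^{-r}g_{m-r}H_{r+1}.
\]
The $q$-binomial theorem gives
$\Theta^{-1}H_0\Theta=\sum_r[Z,H_0]_r/(r)_{\xi^{-1}}!$, where $[Z,H_0]_0=H_0$ and
$[Z,H_0]_{r+1}=Z[Z,H_0]_r-\xi^{-r}[Z,H_0]_rZ$. For isotropic $\alpha$ the sum stops
at $r=1$, because $Z^2=ZH_0Z=0$. Comparing with (\ref{DX}), we get
$\Theta^{-1}\Delta'(X)\Theta=\Delta(X)$.

We turn to the forms. The pullback of $(G^1)'\otimes(G^2)'$ by $\Theta$ is
\[
G''(x,y)=G(\phi x,y),\qquad\phi=\Theta^*(\Omega\otimes\Omega)\Theta .
\]
For both $G'$ and $G''$, the operators $\Delta(E_i')$ and $\Delta(F_i')$ satisfy
(\ref{pol}) with the constant $c_i'$. So it suffices to compare the forms on
$\ker\Delta(E)$, where $G'=G$. That is, we must show that $\phi w=w$ for
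$w\in\ker\Delta(E)$.

We may assume that $w$ is a weight vector in a product of two strings, say
\[
w=w_0+\dots+w_n,\qquad w_r\in\K\,F^ru_1\otimes F^{n-r}u_2 .
\]
The equation $\Delta(E)w=0$ reads $(E\otimes1)w_{r+1}=-(K\otimes E)w_r$, so $w$ is
determined by $w_0$, and also by $w_n$. The same is true for the kernel of
$\Delta'(E)=E\otimes K^2+K\otimes E$. This kernel contains $\Theta w$, and by
(\ref{Om}) it contains $(1\otimes\Omega^{-1})w$. Both vectors have the component
$w_n$, since $\Theta-1$ lowers $r$. So they are equal, and
$\phi w=\Theta^*(\Omega\otimes1)w$. This vector has the component $w_0$, since
$\Theta^*-1$ raises $r$. It lies in $\ker\Delta(E)$, since
$G(\phi w,\Delta(F)x)=G''(w,\Delta(F)x)=0$ for all $x$. Hence $\phi w=w$, and
$\Theta$ is an isometry.

The identity for $F_j'$ now follows from the one for $E_j'$ by taking adjoints.
\end{proof}

The effect of $\Theta$ on crystals is easily described. On the reflected modules,
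the elements $K^{-1}E$, $FK$, $K$ satisfy the same relations as $E,F,K$, including
(\ref{pol}), and $\Delta'$ is their opposite comultiplication. So the
$\alpha$-strings in the tensor product of the reflections are given by Proposition
\ref{rule} with the factors interchanged. The map $\Theta$ preserves each product of
two strings, in which at most one string starts at any given weight. Therefore:
\begin{equation}\label{swap}
\parbox{0.82\textwidth}{on each product of two strings of $B_1$ and $B_2$, the
reflection at $\alpha$ induces the unique weight preserving bijection that carries
the tensor product rule to the rule with the factors interchanged.}
\end{equation}
In particular, for the sign $+$ and $\varepsilon(b_1)=\varepsilon(b_2)=0$, an
element $b_1\otimes\tf^nb_2$ with $n\le\varphi(b_1),\varphi(b_2)$ goes to
$\tf^nb_1\otimes b_2$.

We now assume that the simple system is adapted. By Proposition \ref{adapted} and
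Lemma \ref{twist}, this is no loss of generality. Let
$\varepsilon_{[k]},\varphi_{[k]}$ be defined by $\te_{[k]},\tf_{[k]}$.

\begin{defn}
We define partial maps $T_1,\dots,T_N$ of $B(\lam)\times B(\lam')$ to itself. If
$s(\beta_k)=+$, then $T_k(b,b')$ is defined when
\[
\varepsilon_{[k]}(b)=0\quad\text{and}\quad
n:=\varepsilon_{[k]}(b')\le\varphi_{[k]}(b),
\]
and its value is $(\tf_{[k]}^{\,n}b,\ \te_{[k]}^{\,n}b')$. If $s(\beta_k)=-$, we
interchange the roles of $b$ and $b'$.
\end{defn}

\begin{thm}\label{LR}
Let $V_1(\lam)$ and $V_1(\lam')$ be unitarizable of the same signature. Then
\[
V(\lam)\otimes V(\lam')\cong\bigoplus_{(b,b')}V(\wt(b)+\wt(b')),
\]
where $(b,b')$ runs over the elements of $B(\lam)\times B(\lam')$ on which
$T_N\cdots T_2T_1$ is defined. The same decomposition holds for
$V_1(\lam)\otimes V_1(\lam')$.
\end{thm}

\begin{proof}
The module $M=V(\lam)\otimes V(\lam')$ is an orthogonal sum of modules $V(\mu)$ with
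positive polarizations. The lattice and the operators $\te_{[k]}$ respect this
decomposition. By Proposition \ref{nofake}(2), the multiplicity of $V(\mu)$ is the
dimension of the common kernel of the $\te_{[k]}$ in $\ovM_\mu$. By (B2) and (B3),
this kernel is spanned by the elements $b\otimes b'$ that it contains.

By Lemma \ref{twist}, reflecting $M$ at $\beta_1,\dots,\beta_{k-1}$ gives the tensor
product of the reflected factors. Suppose that $b\otimes b'$ is killed by
$\te_{[1]},\dots,\te_{[k-1]}$ and corresponds there to
$T_{k-1}\cdots T_1(b,b')$. By Proposition \ref{rule}, it is killed by $\te_{[k]}$ if
and only if $T_k$ is defined on this pair. In that case, by (\ref{swap}), it
corresponds to $T_k\cdots T_1(b,b')$ after the next reflection. The first assertion
follows by induction on $k$.

The module $V_1(\lam)\otimes V_1(\lam')$ is unitarizable, hence completely
reducible. By Theorem \ref{main} we have $\ch V(\mu)=\ch V_1(\mu)$ for the factors
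and for all the summands. This gives the second assertion.
\end{proof}

\begin{rem}
Proposition \ref{rule} and (\ref{swap}) determine all the operators
$\te_{[k]},\tf_{[k]}$ on $B(\lam)\otimes B(\lam')$ from those on the factors. By
Theorem \ref{exist}, the connected components for these operators are the crystals
of the irreducible summands. So the rule can be iterated without returning to the
modules.
\end{rem}

\begin{ex}\label{ex1}: $\mathfrak{sp}(4,\R)$.

Let $(\delta_i,\delta_j)=-\delta_{ij}$, and give the simple roots
$\delta_1-\delta_2$ and $2\delta_2$ the signs $-$ and $+$. We use the chain
$\delta_1-\delta_2,\ 2\delta_1,\ \delta_1+\delta_2,\ 2\delta_2$, with the signs
$-,+,+,+$. The oscillator representation is the sum of two irreducible unitarizable
modules. Its weights
\[
-(m_1+\tfrac12)\delta_1-(m_2+\tfrac12)\delta_2,\qquad m_1,m_2\ge0,
\]
have multiplicity one. So its crystal consists of the pairs $(m_1,m_2)$, and by
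Lemma \ref{string}, $\te_{[k]}$ adds $\beta_k$ whenever the result is a weight. Thus
$\varphi_{[1]}=m_2$, $\varphi_{[k]}=\infty$ for $k\geq2$, and
\[
\varepsilon_{[1]}=m_1,\quad\varepsilon_{[2]}=\lfloor m_1/2\rfloor,\quad
\varepsilon_{[3]}=\min(m_1,m_2),\quad\varepsilon_{[4]}=\lfloor m_2/2\rfloor .
\]
Consider $(m_1,m_2)\otimes(n_1,n_2)$. The map $T_1$ is defined if $n_1=0$ and
$m_1\le n_2$, and gives $(0,m_1+m_2)\otimes(m_1,n_2-m_1)$. Then $T_2$ is defined,
$T_3$ requires $m_1\le1$, and $T_4$ requires $m_1+m_2+\min(m_1,n_2-m_1)\le1$. The
irreducible summands therefore correspond to
\[
(0,0)\otimes(0,n),\quad(0,1)\otimes(0,n)\quad(n\ge0),\qquad(1,0)\otimes(0,1).
\]
This is the decomposition of Flato and Fronsdal \cite{FF}.

The two Kashiwara operators $\te_i$ for the simple roots kill many more elements,
namely all those with $n_1=0$, $m_1\le n_2$ and $m_2\le1$. Moreover these operators
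preserve $\min(m_1,n_2)$, which is at most $1$ on the list above. So infinitely many
components of the usual crystal graph contain no genuine highest weight vector, and
the operators for the other roots are needed.
\end{ex}

\begin{ex}: $\mathfrak{osp}(1|4)$.

The whole oscillator representation of Example \ref{ex1} is an irreducible
unitarizable $\mathfrak{osp}(1|4)$-module $V_1(\lam)$, with
$\lam=-\frac12(\delta_1+\delta_2)$. The chain is now
$\delta_1-\delta_2,\ \delta_1,\ \delta_1+\delta_2,\ \delta_2$, so
$\varepsilon_{[2]}=m_1$ and $\varepsilon_{[4]}=m_2$. When it is defined, $T_2T_1$
gives $(m_1,m_1+m_2)\otimes(0,n_2-m_1)$. Then $T_3$ requires $m_1=0$, and $T_4$
requires $m_2=0$. We obtain
\[
V(\lam)\otimes V(\lam)\cong\bigoplus_{n\ge0}V(2\lam-n\delta_2).
\]
\end{ex}

\end{document}
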